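\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title[A short counterexample to reconstruction]{A short counterexample to the reconstruction\\ of $\omega$-categorical structures in a finite language}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\nxt}{\rightsquigarrow}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}

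\begin{abstract}
Bodirsky, Evans, Kompatscher, and Pinsker found an $\omega$-categorical structure in a finite relational language whose automorphism group, endomorphism monoid, and polymorphism clone all fail to have reconstruction. We give a short, self-contained proof of their theorem, using Fra\"iss\'e's theorem and one non-principal ultrafilter. In our example the second structure, which witnesses the failure, also has a finite language, and the two structures differ in a single binary relation.
\end{abstract}

\maketitle

\section{Introduction and the Result}
\label{sect:intro}

Is a structure determined by the way its symmetries compose? For a countable $\omega$-categorical structure $\cA$, the answer is positive if one also knows the topology of pointwise convergence: the topological group $\Aut(\cA)$ determines $\cA$ up to first-order bi-interpretability~\cite{AZ86}. The endomorphism monoid $\End(\cA)$ and the polymorphism clone $\Pol(\cA)$ satisfy analogous theorems for finer notions of interpretation, and for many familiar structures the topology can be recovered from the algebra; see~\cite{BPP17,MP25}.

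Evans and Hewitt~\cite{EH90} showed that the topology cannot always be recovered. They constructed two $\omega$-categorical structures whose automorphism groups are isomorphic, but not as topological groups. Bodirsky, Evans, Kompatscher, and Pinsker~\cite[Theorem~1.3]{BEKP18} extended this to monoids and clones, and arranged for one of the two structures to have a finite language. The survey~\cite{MP25} lists this as the only known counterexample to reconstruction, and we know of no other proof of the theorem. We prove it here in the following slightly stronger form.

\begin{thm}\label{thm:main}
There are countable $\omega$-categorical structures $\cA$ and $\cB$, in the same finite relational language, such that
\[
\Aut(\cA)\cong\Aut(\cB),\qquad \End(\cA)\cong\End(\cB),\qquad \Pol(\cA)\cong\Pol(\cB)
\]
as groups, monoids, and clones, respectively, while none of the three pairs is topologically isomorphic.
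\end{thm}

The proof in~\cite{BEKP18} has four layers. It starts from a profinite group quoted from~\cite{EH90}, which goes back to Witt~\cite{Wit54}. A factor of this group is realized as a quotient of an oligomorphic group, by a method of Cherlin and Hrushovski (cf.~\cite{Las82}). The second group is then defined as the closure of a discontinuous action, and this closure is analysed first as a group and then as a monoid. Finally, an encoding of Hrushovski, quoted from~\cite[Theorem~7.4.8]{Hod93}, makes the language finite, after which the preceding two layers are repeated for the encoded structure.

Our proof is shorter for three reasons. The quoted profinite group is replaced by an explicit one, whose two relevant properties take a few lines each. The realization as a quotient and the passage to a finite language happen together, in one class with free amalgamation. And both structures are written down directly, by adding four points to a reduct of the Fra\"iss\'e limit. No closure has to be computed, and the isomorphism is given by one formula on all endomorphisms. This is also why both languages are finite, a point left open in~\cite{BEKP18} for the pair constructed there.

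The underlying ideas are inherited. Using a finite central subgroup that splits off abstractly but not topologically is due to Evans and Hewitt. Our group is a variation on the phenomenon in Witt's example, a verbal subgroup that is not closed; nilpotent groups built from infinite matrices are a familiar source of it, as ultrafilter limits are of discontinuous homomorphisms. The colourings below adapt the Cherlin--Hrushovski structure, and the cycles adapt Hrushovski's encoding (see also~\cite{GJKMP22}). Proposition~\ref{prop:M}(3) is a standard kind of argument for free amalgamation classes (cf.~\cite{MT11}). Letting the centre act on an added finite set, and the step from monoids to clones, follow~\cite{BEKP18,BPP17}. We use no result of these papers in the proof.

\section{Preliminaries}
\label{sect:prelims}

We write $\N=\{1,2,\dots\}$. Sets of functions carry the topology of pointwise convergence, and a \emph{topological isomorphism} is an isomorphism that is a homeomorphism. For a permutation group $\Sigma$ and a finite set $S$, we write $\Sigma_{(S)}$ for the pointwise stabilizer of $S$; these subgroups form a neighbourhood basis at the identity. A \emph{polymorphism} of $\cA$ is a homomorphism $\cA^n\to\cA$, where $n\in\N$. A \emph{clone isomorphism} is a bijection that preserves arities, the projections $\pi^n_i$, and composition.

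A structure is \emph{homogeneous} if all isomorphisms between its finite substructures extend to automorphisms, and its \emph{age} is the class of finite structures that embed into it. We need two textbook theorems~\cite[Sections~7.1 and~7.3]{Hod93}.

\smallskip
\emph{Fra\"iss\'e's theorem.} Let $\cK$ be a class of finite structures in a countable relational language that is closed under isomorphisms and substructures, has countably many isomorphism types, and has the amalgamation property, including over the empty structure. Then $\cK$ is the age of a countable homogeneous structure, its \emph{limit}, which is unique up to isomorphism. The limit has the \emph{extension property}: if $X$ is a substructure both of the limit and of some $Y\in\cK$, then $Y$ embeds into the limit by a map fixing $X$ pointwise.

\smallskip
\emph{The Ryll-Nardzewski theorem.} A countable structure in a countable language is $\omega$-categorical if and only if its automorphism group is \emph{oligomorphic}, that is, has finitely many orbits on $n$-tuples for each $n$.

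\section{The Proof}
\label{sect:proof}

\subsection{Overview}
There are four steps.
\begin{itemize}
\item[(1)] We define a profinite group $H$ with a homomorphism $\chi\colon H\to\Z_2$ that lifts to $\Z_4$, but does not lift on any of the finite groups of which $H$ is the limit.
\item[(2)] We build a structure $\cM$ with two relations and a homomorphism $\mu\colon\End(\cM)\to H$.
\item[(3)] We attach a directed $4$-cycle to $\cM$ in two ways. In $\cA$ its rotations are even, and in $\cB$ their parity is prescribed by $\chi\circ\mu$. A lift of $\chi$ gives $\End(\cA)\cong\End(\cB)$, whereas a topological isomorphism would give a lift on one of the finite groups.
\item[(4)] One more relation reduces polymorphisms to endomorphisms.
\end{itemize}

\subsection{A profinite group}
\label{sect:group}

Let $H$ be the set of pairs $(u,N)$, where $u\in\Z_2^{\N}$ and $N$ is an $\N\times\N$ matrix over $\Z_4$ that is congruent modulo $2$ to the zero matrix or to the identity matrix $I$. Put
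\[
(u,N)\cdot(u',N'):=\bigl(u+u',\;N+N'+(2u_iu'_j)_{i,j}\bigr),
\]
where multiplication by $2$ is the embedding of $\Z_2$ into $\Z_4$. The last summand is additive in $u$ and in $u'$, so $H$ is a group. The same definition with indices from $\{1,\dots,n\}$ gives a finite group $H_n$. Truncation defines surjective homomorphisms $H\to H_n$, written $h\mapsto h_n$, and $H$ is the inverse limit of the $H_n$.

On each of these groups, $\chi(u,N):=N_{11}\bmod 2$ is a homomorphism to $\Z_2$, and $\chi(h_n)=\chi(h)$. A \emph{lift} of $\chi$ is a homomorphism to $\Z_4$ that is congruent to $\chi$ modulo $2$.

\begin{lem}\label{lem:group}\
\begin{enumerate}
\item[(1)] There is no lift of $\chi$ on $H_n$, for any $n\in\N$.
\item[(2)] There is a lift $\psi$ of $\chi$ on $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $t:=(0,I)$ and $s_i:=(\varepsilon_i,0)$, where $\varepsilon_i$ is the $i$-th unit vector. Then
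\[
t^2=(0,2I)=s_1^2\cdots s_n^2 .
\]
A lift would be odd on $t$ and even on each $s_i$. It would therefore send the left side to $2$ and the right side to $0$.

(2) Fix a non-principal ultrafilter on $\N$. For a sequence in a finite set, let $\lim$ denote the value that it takes on a member of the ultrafilter. Such limits commute with sums and products. Define
\[
\psi(u,N):=\lim_i N_{ii}-\lim_i\lim_j N_{ij}.
\]
This expression is additive in $N$. It vanishes on the matrix $(2u_iu'_j)_{i,j}$, for which both terms equal $2(\lim_i u_i)(\lim_j u'_j)$. Hence $\psi$ is a homomorphism. Every diagonal entry of $N$ has parity $\chi(u,N)$ and all other entries are even. So the first term has parity $\chi(u,N)$ and, as the ultrafilter is non-principal, the second term is even.
\end{proof}

\subsection{Encoding the group in a finite relational language}
\label{sect:encoding}

A \emph{coloured set} is a set $X$ with a map $c$ that assigns to each non-empty finite $S\subseteq X$ a colour $c(S)\in H_{|S|}$. We view it as a relational structure, with an $n$-ary relation for each element of $H_n$. For $h\in H$, an injection $f$ between coloured sets is an \emph{$h$-map} if
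\[
c(f(S))=h_{|S|}\,c(S)\qquad\text{for all non-empty finite } S.
\]
In particular, the $1$-maps are the embeddings of coloured sets.

\begin{nota}
List all coloured sets with a domain of the form $\{1,\dots,n\}$, $n\in\N$, in order of size as $C_2,C_3,\dots$; this is possible as there are finitely many of each size. The size $n_k$ of $C_k$ satisfies $n_k\leq k$.
\end{nota}

We equip coloured sets $X$ with two $4$-ary relations $\prec$ and $\nxt$, which we read as binary relations on $X^2$. For $k\geq2$, a \emph{$k$-cycle} is a sequence of pairs $p_1,\dots,p_k\in X^2$ such that
\[
p_i\prec p_j\ \text{ for all } i<j,\qquad\text{and}\qquad p_1\nxt p_2\nxt\cdots\nxt p_k\nxt p_1 .
\]
Let $\cK$ be the class of all finite coloured sets $X$ with two such relations that satisfy the following condition.
\begin{itemize}
\item[$(*)$] For every $k\geq 2$ and every $k$-cycle $(a_1,b_1),\dots,(a_k,b_k)$, the map $C_k\to X$ given by $i\mapsto a_i$ for $i\leq n_k$ is an $h$-map for some $h\in H$.
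\end{itemize}
Thus a cycle, which involves only $\prec$ and $\nxt$, prescribes the colouring of a finite set up to the action of $H$.

Suppose that $X,Y\in\cK$ induce the same structure on $X\cap Y$. Their \emph{free amalgam} is the structure on $X\cup Y$ in which $\prec$ and $\nxt$ are the unions of the given relations, subsets of $X$ or of $Y$ keep their colours, and all other subsets have colour $1$. Any two points occurring in a cycle occur together in an instance of $\prec$. So every cycle of the free amalgam lies in $X$ or in $Y$, and the free amalgam belongs to $\cK$.

The class $\cK$ is closed under substructures, and it has finitely many isomorphism types of each size, and at least one. It therefore has an infinite limit $\cM^+$, and $\Aut(\cM^+)$ is oligomorphic by homogeneity. Condition $(*)$ holds in $\cM^+$, since cycles are finite.

\begin{nota}
Let $M$ be the domain of $\cM^+$, let $\cM:=(M;\prec,\nxt)$ be the reduct without the colours, and let $\Sigma:=\Aut(\cM)$.
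\end{nota}

\begin{lem}\label{lem:cycle}
If $i\mapsto a_i$ is a $1$-map from $C_k$ to $\cM^+$, then $\cM$ contains a $k$-cycle whose first coordinates begin with $a_1,\dots,a_{n_k}$.
\end{lem}

\begin{proof}
Let $X$ be the substructure of $\cM^+$ on $\{a_1,\dots,a_{n_k}\}$, and put $a_i:=a_1$ for $n_k<i\leq k$. Extend $X$ to a structure $Y$ by adding distinct new points $b_1,\dots,b_k$. Give all new subsets colour $1$, and add exactly those instances of $\prec$ and $\nxt$ that make the pairs $p_i:=(a_i,b_i)$ a $k$-cycle. By the extension property, it suffices to show that $Y\in\cK$.

Let $q_1,\dots,q_m$ be a cycle of $Y$. Each instance of $\prec$ or $\nxt$ relates either two pairs from $X^2$ or two of the $p_i$. So either the cycle lies in $X$, where $(*)$ holds, or $q_j=p_{i_j}$ for some indices $i_1<\dots<i_m$. In the second case, $q_m\nxt q_1$ forces $i_m=k$ and $i_1=1$, while $q_j\nxt q_{j+1}$ forces $i_{j+1}=i_j+1$. The cycle is then $p_1,\dots,p_k$, which satisfies $(*)$ with $h=1$.
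\end{proof}

\begin{prop}\label{prop:M}\
\begin{enumerate}
\item[(1)] Every $e\in\End(\cM)$ is an $h$-map for a unique $h=:\mu(e)$, and $\mu\colon\End(\cM)\to H$ is a monoid homomorphism.
\item[(2)] $\mu(\Sigma)=H$.
\item[(3)] Let $S\subseteq M$ have size $n\in\N$, and let $\Lambda$ be a normal subgroup of $\Sigma$ containing $\Sigma_{(S)}$. Then $\Lambda$ contains every $\sigma\in\Sigma$ with $\mu(\sigma)_n=1$.
\item[(4)] The centre of $\Sigma$ is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Every non-empty finite $X\subseteq M$ is the image of a $1$-map $i\mapsto a_i$ from some $C_k$. The endomorphism $e$ sends the $k$-cycle of Lemma~\ref{lem:cycle} to a $k$-cycle. By $(*)$, the map $i\mapsto e(a_i)$, and hence $e|_X$, is an $h$-map for some $h$ depending on $X$. In particular, $e$ is injective. Taking for $X$ the union of two $n$-element sets, we see that $c(e(S))\,c(S)^{-1}\in H_n$ is the same for all $n$-element sets $S$. Taking $|X|=n+1$, we see that these elements are compatible with truncation. They form the required $\mu(e)\in H$, which is clearly unique. The composite of an $h$-map with an $h'$-map is an $hh'$-map, so $\mu$ is a homomorphism.

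(2) For $h\in H$ and a structure $X$, let $hX$ arise from $X$ by replacing each colour $c(S)$ with $h_{|S|}\,c(S)$. A $g$-map into $X$ is an $hg$-map into $hX$, so $X\mapsto hX$ permutes $\cK$. Hence $h\cM^+$ has age $\cK$. It is homogeneous, because it has the same partial isomorphisms and automorphisms as $\cM^+$. By uniqueness of the limit there is an isomorphism $\sigma\colon h\cM^+\to\cM^+$. Then $\sigma\in\Sigma$ and $\mu(\sigma)=h$.

(3) If $\mu(\sigma)_n=1$, then $\sigma$ preserves the colours of all sets of size at most $n$. So $\sigma|_S$ is an isomorphism between substructures of $\cM^+$. By the extension property, $\cM^+$ contains a copy $S'$ of $S$, disjoint from $S\cup\sigma(S)$, such that the structure on $S'\cup S\cup\sigma(S)$ is the free amalgam of $S'$ and $S\cup\sigma(S)$. By homogeneity, $\Sigma_{(S')}$ is conjugate to $\Sigma_{(S)}$, and so it is contained in $\Lambda$. By freeness,
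\[
\id_{S'}\cup\sigma|_S\colon\ S'\cup S\to S'\cup\sigma(S)
\]
is an isomorphism. Extend it to $\tau\in\Aut(\cM^+)$. Then $\tau\in\Sigma_{(S')}$ and $\tau^{-1}\sigma\in\Sigma_{(S)}$, whence $\sigma\in\Lambda$.

(4) Suppose that $\sigma\in\Sigma$ and $\sigma(a)=b\neq a$. Amalgamate two copies of $\{a,b\}$ freely over $\{a\}$. The extension property and homogeneity then give $\tau\in\Aut(\cM^+)$ that fixes $a$ and moves $b$. Now $\tau\sigma(a)\neq b=\sigma\tau(a)$, so $\sigma$ is not central.
\end{proof}

\subsection{The two structures}
\label{sect:structures}

Let $D$ be the disjoint union of $M$ and $\Z_4$. For a map $\alpha\colon M\to\Z_2$, let $\cM_\alpha$ be the structure on $D$ with the relations $\prec$ and $\nxt$ of $\cM$ and three further relations:
\begin{align*}
T&:=\{(x,x+1): x\in\Z_4\},\\
L&:=\{(a,x)\in M\times\Z_4: x\equiv\alpha(a)\bmod 2\},\\
R&:=\{(v,w,x,y)\in D^4: v=w \text{ or } x=y\}.
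\end{align*}

\begin{nota}
Let $\cA:=\cM_\alpha$ for $\alpha=0$, and let $\cB:=\cM_\alpha$ for $\alpha(a)=\chi(c(\{a\}))$.
\end{nota}

In both cases $\Aut(\cM^+)$, extended by the identity on $\Z_4$, is an oligomorphic group of automorphisms. So $\cA$ and $\cB$ are $\omega$-categorical.

For $e\colon M\to M$ and $z\in\Z_4$, write $(e,z)$ for the map on $D$ that acts as $e$ on $M$ and as $x\mapsto x+z$ on $\Z_4$. An endomorphism of $\cM_\alpha$ maps $M$ into $M$ because it preserves $L$, and it translates $\Z_4$ because it preserves $T$. Every map preserves $R$. Hence the endomorphisms of $\cM_\alpha$ are the maps $(e,z)$ with $e\in\End(\cM)$ and $\alpha(e(a))\equiv\alpha(a)+z\bmod 2$ for all $a\in M$. Since $e$ is a $\mu(e)$-map, we obtain
\begin{align*}
\End(\cA)&=\{(e,z)\in\End(\cM)\times\Z_4: z\equiv 0\bmod 2\},\\
\End(\cB)&=\{(e,z)\in\End(\cM)\times\Z_4: z\equiv\chi(\mu(e))\bmod 2\}.
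\end{align*}
Here $(e,z)\circ(e',z')=(ee',z+z')$, and the automorphisms are the pairs with $e\in\Sigma$.

\begin{prop}\label{prop:iso}
The monoids $\End(\cA)$ and $\End(\cB)$ are isomorphic.
\end{prop}

\begin{proof}
With $\psi$ as in Lemma~\ref{lem:group}(2), the map
\[
\xi(e,z):=\bigl(e,\;z+\psi(\mu(e))\bigr)
\]
is a homomorphism from $\End(\cA)$ to $\End(\cB)$. Subtracting $\psi(\mu(e))$ gives its inverse.
\end{proof}

\begin{prop}\label{prop:nontop}
The groups $\Aut(\cA)$ and $\Aut(\cB)$ are not topologically isomorphic.
\end{prop}

\begin{proof}
Both groups project onto $\Sigma$, so by Proposition~\ref{prop:M}(4) both have centre $\{(\id,0),(\id,2)\}$. In $\Aut(\cA)$ the centre has the open complement $\Sigma\times\{0\}$. Suppose that it also has an open complement $K$ in $\Aut(\cB)$.

For each $\sigma\in\Sigma$, the subgroup $K$ contains exactly one of the two automorphisms of $\cB$ that extend $\sigma$. So $K$ is the graph of a homomorphism $\varphi\colon\Sigma\to\Z_4$ with $\varphi\equiv\chi\circ\mu\bmod 2$. As $K$ is open, it contains the pointwise stabilizer of $S\cup\Z_4$ for some non-empty finite $S\subseteq M$. If $\sigma\in\Sigma_{(S)}$, then $\mu(\sigma)_1=1$, so $(\sigma,0)$ lies in this stabilizer and $\varphi(\sigma)=0$.

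Put $n:=|S|$. By Proposition~\ref{prop:M}(3), applied to $\Lambda=\ker\varphi$, the homomorphism $\varphi$ factors through $\sigma\mapsto\mu(\sigma)_n$. By Proposition~\ref{prop:M}(2), the latter maps $\Sigma$ onto $H_n$. Thus $\varphi$ induces a lift of $\chi$ on $H_n$, contradicting Lemma~\ref{lem:group}(1).
\end{proof}

\subsection{From the monoids to the clones}
\label{sect:clones}

The relation $R$ has the following well-known effect.

\begin{lem}\label{lem:unary}
The $n$-ary polymorphisms of $\cM_\alpha$ are the maps $g\circ\pi^n_i$ with $g\in\End(\cM_\alpha)$ and $i\leq n$. The polymorphism determines $g$ and $i$.
\end{lem}

\begin{proof}
All these maps are polymorphisms. Conversely, suppose that a polymorphism $f$ depends on two coordinates $i\neq j$. Choose tuples $s,s'$ differing only at $i$ and tuples $t,t'$ differing only at $j$, with $f(s)\neq f(s')$ and $f(t)\neq f(t')$. Then $(s_l,s'_l,t_l,t'_l)\in R$ for every $l$, but $(f(s),f(s'),f(t),f(t'))\notin R$, a contradiction. So $f=g\circ\pi^n_i$ for some $i$, where $g$ is the endomorphism $x\mapsto f(x,\dots,x)$. The index $i$ is unique because no endomorphism is constant.
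\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The structures $\cA$ and $\cB$ are countable and $\omega$-categorical, and they share a language of five relation symbols. The monoid isomorphism $\xi$ of Proposition~\ref{prop:iso} restricts to an isomorphism between the groups of units, which are $\Aut(\cA)$ and $\Aut(\cB)$. By Lemma~\ref{lem:unary}, the rule $g\circ\pi^n_i\mapsto\xi(g)\circ\pi^n_i$ defines a bijection $\Pol(\cA)\to\Pol(\cB)$. It preserves arities and projections, and it preserves composition because
\[
(g\circ\pi^n_i)(g_1\circ\pi^m_{j_1},\dots,g_n\circ\pi^m_{j_n})=(g\,g_i)\circ\pi^m_{j_i}.
\]
So all three pairs are isomorphic.

A topological isomorphism of the clones would restrict to one of their unary parts, the endomorphism monoids. A topological isomorphism of the monoids would restrict to one of their groups of units. By Proposition~\ref{prop:nontop}, none of the three pairs is topologically isomorphic.
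\end{proof}

\begin{rem}
In~\cite{BEKP18} the automorphism groups are dense in the endomorphism monoids. To obtain this here, add to $\cM$, and hence to $\cA$ and $\cB$, the complements of $\prec$ and $\nxt$ in $M^4$. The groups do not change, and the proof goes through as before. Given an endomorphism $(e,z)$ of either structure, choose $\sigma\in\Sigma$ with $\mu(\sigma)=\mu(e)$. Then $\sigma^{-1}e$ is a self-embedding of $\cM^+$, so on any given finite set it agrees with some $\tau\in\Aut(\cM^+)$. The automorphism $(\sigma\tau,z)$ agrees with $(e,z)$ on that set and on $\Z_4$.
\end{rem}

\begin{rem}
The only non-constructive ingredient is the ultrafilter in Lemma~\ref{lem:group}(2). Some such ingredient is necessary, since it is consistent with ZF+DC that all homomorphisms between Polish groups are continuous; see~\cite[Section~3.2]{BEKP18}.
\end{rem}

\section{Open Problems}
\label{sect:open}

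Although $\cA$ and $\cB$ have a finite language, they are far from homogeneous in one. An $n$-element set has at least $2^{2^n-1}$ colourings, and an orbit of $\Sigma$ on injective $n$-tuples accounts for at most $|H_n|=2^{n^2+n+1}$ of them. So the number of orbits grows doubly exponentially, which is impossible for a homogeneous structure in a finite relational language. Carnevale, Feller, Karl, and Pinsker~\cite{CFKP26} have announced structures of the latter kind without the small index property. This suggests the following question.

\begin{quest}
Can the structures in Theorem~\ref{thm:main} be chosen homogeneous in a finite relational language?
\end{quest}

Our example, like that of Evans and Hewitt, rests on a non-trivial finite centre. We do not know whether this can be avoided.

\begin{quest}
Are there countable $\omega$-categorical structures whose automorphism groups have no non-trivial finite normal subgroups, and are isomorphic but not topologically isomorphic?
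\end{quest}

\end{document}
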